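\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label={\rm\roman*)}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bin}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\sel}{\operatorname{sel}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Find}{\textsc{Find}}

\title{Deciding faster with a full memory:\\ An unconditional superpolynomial catalytic speedup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that catalytic space gives a superpolynomial speedup for a decision problem. We exhibit a language that a deterministic random-access machine decides in time $n^{o(1)}$, using $O(\log n)$ clean space and a catalytic tape. Without the tape, every algorithm using space $2^{\sqrt{\log n}}$ needs time $n^{1-o(1)}$. The lower bound holds for non-uniform randomized algorithms, and on average over uniformly random inputs.

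The same construction gives a function that a catalytic logspace machine prints, in one left-to-right pass, in time $\widetilde O(n)$, and that needs time $n^{2-o(1)}$ in ordinary space $n^{o(1)}$. Earlier unconditional speedups for random-access machines required either two XOR passes over the output or a search problem with many valid answers. We also give a decision problem with a linear-time catalytic word RAM algorithm and an $\Omega(n\log n)$ non-catalytic time lower bound.
\end{abstract}

\section{Introduction}

\paragraph{Catalytic computing} A catalytic machine, as defined by Buhrman, Cleve, Kouck\'y, Loff and Speelman \cite{BCKLS}, has a small \emph{clean} memory and a larger \emph{dirty} one. The dirty memory starts with arbitrary contents, which must be back in place when the machine halts. Such machines solve problems that are not known to be in logspace. Proving that they solve \emph{more} problems in polynomial time would separate $\mathsf{L}$ from $\mathsf{P}$, so it is natural to ask first whether they solve the same problems \emph{faster}.

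\paragraph{Provable speedups} Morrison Orozco, Sheffield and Williams \cite{MSW} recently gave almost-linear-time catalytic logspace algorithms for sorting and the Fourier transform, two problems that need nearly quadratic time in small space. Their separation depends on how the answer is delivered: the machine makes two passes over its output tape, and the answer is the XOR of the passes. They show that this matters. With one pass, the Borodin--Cook method \cite{BC} applies to catalytic machines too, and sorting is hard again. In the usual one-pass model they obtain a separation only for a relation, where the printed answer varies with the dirty tape. For decision problems their speedups are conditional, and they ask whether an unconditional one exists.

We show that one does, and that the speedup can exceed every polynomial. The advantage of dirty space therefore does not depend on an output convention.

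\subsection{Our Results}

Throughout, write
\[
\Delta(n,s)=2^{\sqrt{\log n\cdot\log s}}.
\]
This quantity is $n^{o(1)}$ whenever $s=n^{o(1)}$. Our algorithms are uniform and deterministic. Our lower bounds hold for branching programs, and hence for all the usual sequential machine models.

\paragraph{Decision problems} The main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that, for every constructible $s=s(n)$ with $\log n\le s\le n$, some language $A$ has both of these properties.
\begin{enumerate}
\item A catalytic algorithm decides $A$ with $O(\log n)$ clean space, using $O(\Delta(n,s)^c)$ time and dirty space.
\item For all large $n$, every branching program with space $s$ and time at most $n/\Delta(n,s)^c$ agrees with $A$ on at most a $\frac12+2^{-s}$ fraction of $\bin^n$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Some language is decidable in catalytic logspace in time $2^{O(\log^{3/4}n)}$, while every bounded-error randomized algorithm for it with space $2^{\sqrt{\log n}}$ takes time $n^{1-o(1)}$.
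\end{corollary}

Taking $s=n^{\delta}$ instead gives time $n^{O(\sqrt\delta)}$ against $n^{1-O(\sqrt\delta)}$, even though the non-catalytic algorithm now has polynomially many clean bits.

\paragraph{Functions} For problems with long outputs, we recover the nearly quadratic gap of \cite{MSW} with a single output pass and a unique correct answer.

\begin{theorem}\label{thm:function}
There are a constant $c$ and a function $F\colon\bin^*\to\bin^*$ with these properties.
\begin{enumerate}
\item A one-pass catalytic transducer computes $F$ with $O(\log n)$ clean space, using $\widetilde O(n)$ time and dirty space.
\item For all large $n$ and all $S\ge\log n$, every branching program with space $S$ and time at most $n^2/\Delta(n,S)^c$ prints $F(x)$ for at most a $1/n$ fraction of $x\in\bin^n$.
\end{enumerate}
\end{theorem}

\paragraph{Limits of the separation} Theorem~\ref{thm:main} concerns running times below $n$, and it does not separate $\mathsf{L}$ from $\mathsf{CL}$. Raising its lower bound to $n^{1+\Omega(1)}$ would settle a long-standing problem: no such bound is known for any language in $\mathsf{P}$ against branching programs with polylogarithmic space. At linear time we prove a smaller gap, by combining a simple catalytic algorithm with a known lower-bound method.

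\begin{theorem}\label{thm:linear}
On a unit-cost RAM with $\Theta(\log n)$-bit words, some decision problem on $n$ words has a catalytic algorithm using $O(n)$ time and $O(1)$ clean words. Every deterministic algorithm for it with space $n^{1/10}$ takes time $\Omega(n\log n)$.
\end{theorem}

\subsection{Related Work}

The closest work is \cite{MSW}, whose helper-array technique we use in our algorithm; they relate that technique to an idea of Cook. The running time of catalytic algorithms was studied earlier by Cook and Pyne \cite{CP} and by Chmel et al.\ \cite{CDKMR}.

Dirty space is known to help in several other settings. These include relativized computation \cite{BCKLS}, non-uniform computation with an exponentially long tape \cite{Pot}, communication \cite{PSW}, streaming \cite{KKK}, and doubly logarithmic space \cite{Bha}. In communication and streaming, the model itself restricts access to the input. Here the algorithm may read any bit at any time.

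Superlinear time-space lower bounds for decision problems were developed in \cite{BJS,Ajt,BSSV,BV}. They exceed linear time by at most polylogarithmic factors. The lower bound in Theorem~\ref{thm:linear} is an application of the embedded-rectangle method for quadratic forms from \cite{BJS,BSSV}.

Our main proof uses two classical tools. One is Borodin and Cook's union bound over the starting states of a short computation \cite{BC}. The other is the multiparty discrepancy bound of Babai, Nisan and Szegedy \cite{BNS}, which they applied to oblivious branching programs. Our problem is a case of tree evaluation \cite{CMWBS} with one fixed gate. Using the answer to a hard problem as an address also appears in the cheat sheets of \cite{ABK}, and forcing a small-space algorithm to recompute unpredictable values is the theme of memory-bound functions \cite{DNW}. The new step is an induction in which hard addresses restrict access to the input, and restricted access makes the next addresses harder.

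\subsection{Proof Intuition}

\paragraph{The basic gap} Suppose that $N$ long rows lie at different places in the input, and we want a function of their column sums. A catalytic algorithm visits the rows one at a time and adds them into dirty counters. It needs each row's address only four times. A small-space algorithm cannot hold the counters. If it also cannot hold most of the addresses, it must look them up again and again.

\paragraph{Compounding the gap} We make each address lookup a smaller instance of the same problem. A node of our tree has $N$ \emph{control} children and $B\gg N$ \emph{data} children. The values of the control children are the rows. Their column sums select one data child, whose value the node inherits. Each level multiplies the catalytic time by $O(N)$. We show that it multiplies the non-catalytic time by $\Omega(B)$, which is nearly the rate at which the input grows.

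\paragraph{The lower bound} The value of each node comes from one leaf, its \emph{source}. Let $W=B/8$. We prove by induction that, from any memory state, $W^j$ steps reach fewer than $N/2$ sources of height-$j$ nodes.

Consider $W$ such windows in a row, and a node at height $j+1$. Each window sees fewer than half of that node's rows, so there are $\log B$ rows that no window sees all of. The computation is then a short number-on-forehead protocol in those rows, and it learns almost nothing about which data child is selected. It can still guess, but it has only $W$ windows and each node offers $8W$ choices. Guessing $N/2$ selections correctly is so unlikely that we can take a union bound over all memory states.

\section{Preliminaries}

\paragraph{Notation} Logarithms are to base $2$, and $\widetilde O$ hides factors polylogarithmic in the input length $n$. A function $s(n)$ is \emph{constructible} if it is integer-valued and computable from the binary expansion of $n$ in $O(\log n)$ space and $\operatorname{polylog}n$ time.

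\paragraph{Catalytic algorithms} As in \cite{MSW}, machines have random access to a read-only input, a clean tape and a dirty tape. They are told $n$. On every input and every initial dirty tape, a catalytic algorithm must give the correct answer and restore that tape. A \emph{transducer} prints its answer from left to right on a write-only tape.

\paragraph{Branching programs} A branching program is a directed acyclic graph with a start vertex. We call its vertices \emph{states}. Each non-sink state reads one input bit and follows the edge labeled by that bit. For decision problems, the sinks carry the answer. For functions, each edge may print one bit. The program has \emph{space} $s$ if it has at most $2^s$ states, and \emph{time} $T$ if it reaches a sink within $T$ steps on every input. We will also run programs from states other than the start. A run that reaches a sink stays there and reads nothing.

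A random-access machine with space $S$ and time $T$ gives a branching program with space $O(S+\log n)$ and time $T$. A randomized program is a distribution over programs, so a lower bound for uniformly random inputs implies a worst-case randomized lower bound.

\paragraph{Discrepancy} We use the following standard inequality, which is proved by $b$ applications of Cauchy--Schwarz.

\begin{lemma}[\cite{BNS}; see also \cite{Raz}]\label{lem:bns}
Let $Y=Y_1\times\dots\times Y_b$ be finite and let $f\colon Y\to\{\pm1\}$. Suppose that $g_i\colon Y\to\bin$ does not depend on coordinate $i$, for $i=1,\dots,b$. Then, with $y,y^0,y^1$ uniform and independent,
\[
\Bigl|\E_y f(y)\prod_{i=1}^b g_i(y)\Bigr|^{2^b}\le \E_{y^0,y^1}\prod_{e\in\bin^b}f(y_1^{e_1},\dots,y_b^{e_b}).
\]
\end{lemma}

\section{Evaluating Selector Trees}

\subsection{The Problem}

\paragraph{Parameters} Given $n\ge4$ and an integer $s\ge\log n$, let $k$ be the least power of two with $k\ge4s$. Set
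\[
b=\bigl\lceil\sqrt{\log n\cdot\log k}\,\bigr\rceil+3,\qquad B=2^b,\qquad W=B/8,\qquad N=2k,\qquad m=k^2B^3,\qquad \ell=bm.
\]
Thus $B\le\Delta(n,s)^{O(1)}$. Let $d$ be the largest integer with $(2B)^dB^4\le n$. Call $(n,s)$ \emph{admissible} if $d\ge2$. If it is not admissible, then $n<B^8$.

For an admissible pair, $b\le(\log n)/6\le k$ and $\log k\le b^2/\log n\le b/6$. Hence $N\le B$ and $\ell\le B^4$. Also $d\le(\log n)/b\le b/\log k$, so $k^d\le B$ and $16^d\le B^2$. Since $(2B)^d>n/(2B^5)$ and $4N+1\le k^3$, we obtain
\begin{equation}\label{eq:params}
(N+B)^d\,\ell\le n,\qquad (4N+1)^d\le B^3,\qquad W^d\ge n/B^8.
\end{equation}
Unless stated otherwise, $(n,s)$ is admissible.

\begin{definition}[Selector tree]
Take a complete tree of height $d$, with leaves at height $0$. Each internal node $u$ has $N$ \emph{control children} $u_1,\dots,u_N$, and $B$ \emph{data children} indexed by $\bin^b$. The first $(N+B)^d\ell$ bits of the input $x$ assign a value in $\bin^\ell$ to each leaf, from left to right.

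For an internal node $u$, view $\val(u_1),\dots,\val(u_N)$ as the rows of a matrix, and let $w_t$ be the number of ones in column $t$. Split the columns into consecutive blocks $J_1,\dots,J_b$ of size $m$. The \emph{selector} $\sel(u)\in\bin^b$ has bits
\[
\sel(u)_a=\sum_{t\in J_a}\binom{w_t}{b}\bmod2 .
\]
The value $\val(u)$ is the value of the data child with index $\sel(u)$.
\end{definition}

Starting at $u$ and repeatedly moving to the selected data child leads to a leaf $\lambda_x(u)$, the \emph{source} of $u$. A leaf is its own source. The value of $u$ is the string stored at its source.

\subsection{Fast Catalytic Evaluation}

\begin{lemma}\label{lem:find}
There is a catalytic procedure \Find{} that, given a node $u$, writes $\lambda_x(u)$ in clean space, together with $\sel(u)$ if $u$ is internal. It uses $O(\log n)$ clean space and $\widetilde O(B^8)$ time and dirty space.
\end{lemma}

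\begin{proof}
Give each height its own region of dirty space. For each column $t$, the region holds a counter $R_t$ modulo $4k$ and an array $H_t$ of $4k$ bits, indexed modulo $4k$. Since $4k$ is a power of two, every dirty string is a valid setting of these registers.

On a leaf, \Find{} returns immediately. On an internal node $u$ it uses two operations, adapted from the evaluation of symmetric gates in \cite{MSW}. The operation \textsc{Read} XORs $H_t[R_t]$ into bit $a$ of a clean $b$-bit accumulator, for every $a$ and every $t\in J_a$. The operation \textsc{Flip} has three steps:
\begin{enumerate}
\item For $i=1,\dots,N$, call $\Find(u_i)$, add bit $t$ of the returned leaf to $R_t$ for every $t$, and discard the leaf's address.
\item For every $t$ and every $w\in\{0,\dots,N\}$ with $\binom wb$ odd, flip $H_t[R_t-w]$.
\item Repeat step i) with subtraction in place of addition.
\end{enumerate}
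The procedure zeroes the accumulator and runs \textsc{Read}, \textsc{Flip}, \textsc{Read}, \textsc{Flip}. It then calls \Find{} on the data child named by the accumulator.

By induction, the recursive calls are correct and restore the lower regions. Let $\rho_t$ be the initial value of $R_t$. During step ii) we have $R_t=\rho_t+w_t$. As $N<4k$, the cell $H_t[\rho_t]$ is flipped exactly when $\binom{w_t}{b}$ is odd. Step iii) restores $R_t$, so the two \textsc{Read} operations leave $\sel(u)$ in the accumulator. The second \textsc{Flip} changes the same cells as the first, and so restores the arrays.

There are $4N+1$ recursive calls and $\widetilde O(N\ell)$ other steps. By \eqref{eq:params}, the total time is $\widetilde O(B^3N\ell)\le\widetilde O(B^8)$. The dirty space is $O(d\ell k)$.

In clean space we keep one path from the root, which a call extends from $u$ to $\lambda_x(u)$. Discarding an address means truncating this path. Each suspended call also keeps its accumulator, the index $i$ and its position in the code. These take $O(b)$ bits per level, and $db\le\log n$. All levels share $O(\log n)$ further bits of scratch space.
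\end{proof}

\section{Time-Space Tradeoff Lower Bounds}

Fix a branching program with space $s$. Let $L_j(x)$ be the set of sources of the nodes at height $j$. Each such node contributes its own leaf, and $L_{j+1}(x)\subseteq L_j(x)$. A run \emph{touches} a leaf if it reads any bit of that leaf.

\subsection{Computations That Touch Few Sources}

We first show that the locations of the sources can be fixed while their contents stay random.

\begin{lemma}\label{lem:cube}
If $x'$ agrees with $x$ outside the leaves in $L_j(x)$, then $\lambda_{x'}(u)=\lambda_x(u)$ for every node $u$ of height at most $j$.
\end{lemma}

\begin{proof}
We induct on the height of $u$. The claim is trivial for leaves. Let $u_i$ be a control child of $u$. A leaf in $L_j(x)$ is reached from its height-$j$ ancestor by data edges alone, whereas the path to $\lambda_x(u_i)$ uses the control edge from $u$ to $u_i$. So $\lambda_x(u_i)\notin L_j(x)$. By induction, $u_i$ has the same source under both inputs, and therefore the same value. Thus $\sel(u)$ is unchanged, and the induction hypothesis for the selected child finishes the proof.
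\end{proof}

The inputs are therefore partitioned into subcubes, which we call \emph{$j$-cubes}. Within a $j$-cube, the source of each height-$j$ node is fixed. These \emph{free leaves} take arbitrary values, and all other input bits are fixed. In particular, the height-$j$ values are independent and uniform for a random input in the cube.

Fix $j<d$, a $j$-cube $\mathcal C$ and a state $v_0$. For $x\in\mathcal C$, run the program from $v_0$ for $W$ consecutive \emph{windows} of $W^j$ steps each. The \emph{transcript} of the run is
\[
\tau(x)=(v_1,Q_1,\dots,v_W,Q_W),
\]
where $v_r$ is the state at the end of window $r$, and $Q_r$ is the set of free leaves touched in that window. A transcript is \emph{narrow} if $|Q_r|<k$ for all $r$. There are at most $n\le2^k$ leaves, so the number of narrow transcripts is at most
\[
(2^sn^k)^W\le M:=2^{2k^2W}.
\]
Put $\eta=2^{-8k^2W}$. Since $b\le k$,
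\begin{equation}\label{eq:eta}
M\eta\le B^{-k}.
\end{equation}

\begin{lemma}\label{lem:disc}
Let $\tau$ be a narrow transcript. Let $\pi(x)$ be the parity of any nonempty set of selector bits belonging to nodes at height $j+1$. Then
\[
\Bigl|\E_{x\in\mathcal C}\bigl[\mathbf 1_{\tau(x)=\tau}\,(-1)^{\pi(x)}\bigr]\Bigr|\le\eta .
\]
\end{lemma}

\begin{proof}
Let $\phi_r(x)$ indicate that the run of $W^j$ steps from $v_{r-1}$ touches exactly the free leaves $Q_r$ and ends at $v_r$. Then $\mathbf 1_{\tau(x)=\tau}=\prod_r\phi_r(x)$. On $\mathcal C$, the function $\phi_r$ depends only on the leaves in $Q_r$: when $\phi_r(x)=1$, changing other free leaves does not change the run.

Choose a node $u$ that contributes a bit to $\pi$, and call the sources of its $N$ control children its \emph{rows}. Each $Q_r$ contains fewer than $N/2$ rows. A uniformly random set of $b$ rows therefore lies inside a given $Q_r$ with probability at most $2^{-b}$. Since $W<2^b$, some set $I$ of $b$ rows lies inside none of the $Q_r$.

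Fix all free leaves outside $I$ arbitrarily, and let $y_1,\dots,y_b\in\bin^\ell$ be the contents of the rows in $I$. Each $\phi_r$ ignores at least one $y_i$. Grouping the factors accordingly, we can write $\prod_r\phi_r=\prod_i g_i$, where $g_i$ does not depend on $y_i$.

The selectors of the other nodes at height $j+1$ are now constant. So, up to an additive constant,
\[
\pi=\sum_{t\in J}\binom{w_t}{b}\bmod 2,
\]
where the $w_t$ are the column sums at $u$ and $J$ is a nonempty union of blocks. Over $\F_2$, $\binom{w_t}{b}$ is the sum of all products of $b$ distinct entries of column $t$. Sum this polynomial over the $2^b$ points $(y_1^{e_1},\dots,y_b^{e_b})$. Every monomial that misses a row of $I$ cancels. Exactly one monomial uses all the rows of $I$, so what remains is
\[
\prod_{i=1}^b\bigl(y^0_{i,t}+y^1_{i,t}\bigr).
\]
For uniform $y^0,y^1$, this product equals $1$ with probability $1/B$, independently for each $t$. Lemma~\ref{lem:bns} now bounds the absolute value of the conditional expectation by
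\[
(1-2/B)^{|J|/B}\le\exp(-2m/B^2)\le2^{-k^2B}=\eta .
\]
Averaging over the fixed leaves proves the lemma.
\end{proof}

\subsection{Sources Are Hard to Reach}

\begin{definition}
An input $x$ is \emph{$j$-safe} if, from every state of the program, the run of $W^j$ steps on $x$ touches fewer than $k$ leaves of $L_j(x)$.
\end{definition}

Because it quantifies over every state, this definition accounts for anything the program may have computed and stored earlier.

\begin{lemma}\label{lem:safe}
For $0\le j\le d$, a uniformly random input fails to be $j$-safe with probability at most $j\,2^{-3s}$.
\end{lemma}

\begin{proof}
Every input is $0$-safe, since one step touches at most one leaf. It suffices to show, for each $j<d$, that
\[
\Pr[\,x\text{ is $j$-safe but not $(j+1)$-safe}\,]\le2^{-3s}.
\]

Fix a $j$-cube $\mathcal C$ and a state $v_0$, and take probabilities over $x\in\mathcal C$. Consider a narrow transcript $\tau$ and a set $Z$ of $k$ free leaves. We claim that
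\begin{equation}\label{eq:guess}
\Pr[\,\tau(x)=\tau\text{ and }Z\subseteq L_{j+1}(x)\,]\le B^{-k}\Pr[\tau(x)=\tau]+\eta .
\end{equation}
The leaves of $Z$ are the sources of $k$ fixed nodes at height $j$. The inclusion $Z\subseteq L_{j+1}(x)$ is impossible unless these nodes are data children of $k$ different parents. If they are, it says that the $bk$ selector bits of those parents take prescribed values. The indicator of this event is $B^{-k}$ times a signed sum of the $B^k$ characters of those bits. The trivial character contributes the first term of \eqref{eq:guess}. By Lemma~\ref{lem:disc}, all the others together contribute at most $\eta$. This proves the claim.

Now suppose that $x$ is $j$-safe, and that the run of $W^{j+1}$ steps from $v_0$ touches at least $k$ leaves of $L_{j+1}(x)$. Then $\tau(x)$ is narrow, and some $k$-subset $Z$ of $Q_1\cup\dots\cup Q_W$ lies in $L_{j+1}(x)$. For each narrow transcript there are at most $\binom{Wk}{k}\le(eW)^k$ choices of $Z$. Summing \eqref{eq:guess} over $\tau$ and $Z$, and using \eqref{eq:eta}, we find that this event has probability at most
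\[
(eW)^k\bigl(B^{-k}+M\eta\bigr)\le2(e/8)^k\le2^{-k}.
\]
A union bound over the states $v_0$ gives $2^{s-k}\le2^{-3s}$. This holds in every $j$-cube, and hence for a uniformly random input.
\end{proof}

\subsection{Application: Decision Problems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(n,s(n))$ is admissible, put $x\in A$ when the first selector bit of the root is $1$. Otherwise, put $x\in A$ when the first bit of $x$ is $1$. Part i) follows from Lemma~\ref{lem:find}.

For part ii), it is enough to consider programs with time at most $n/B^8$. In the inadmissible case such a program reads nothing, and so is right on exactly half of the inputs.

In the admissible case, \eqref{eq:params} shows that the program halts within $W^d$ steps. Take $j=d-1$, and let $v_0$ be the start state. In each $(d-1)$-cube, the transcript determines the program's answer. By Lemma~\ref{lem:disc}, the narrow transcripts contribute at most $M\eta\le2^{-3s}$ in total to the correlation between that answer and membership in $A$.

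An input whose transcript is not narrow is not $(d-1)$-safe. By Lemma~\ref{lem:safe}, these inputs have probability at most $(d-1)2^{-3s}$. The overall correlation is therefore at most $d\,2^{-3s}\le2^{-s}$.
\end{proof}

\subsection{Application: One-Pass Transducers}

We obtain many hard instances from one input by rotating the leaves. These instances are far from independent. That causes no difficulty, because Lemma~\ref{lem:safe} already allows an arbitrary starting state.

\begin{proof}[Proof of Theorem~\ref{thm:function}]
For an admissible pair $(n,s)$ and an integer $z$, form the selector tree with its list of leaf values rotated cyclically by $z$ places. Let $F_{s,z}(x)\in\bin^\ell$ be the XOR of the values of the root's $N$ control children. Define $F(x)$ to be the concatenation, in lexicographic order of $(s,z)$, of the blocks $F_{s,z}(x)$. Here $s\ge\log n$ ranges over the powers of two for which $(n,s)$ is admissible, and $0\le z<\lfloor n/B^{13}\rfloor$, with $B$ depending on $s$.

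One bit of a block takes $N$ calls to \Find{}. A block therefore takes time $\widetilde O(\ell NB^8)\le\widetilde O(B^{13})$, and each of the $O(\log n)$ values of $s$ takes time $\widetilde O(n)$. This proves part i).

For part ii), let $s$ be the least power of two with $s\ge S$, so that $B\le\Delta(n,S)^{O(1)}$. Suppose first that $n<B^{13}$. Then the stated time bound is below $1$ for a suitable $c$, and the claim holds because $F(x)$ is nonempty for large $n$. We may therefore assume $n\ge B^{13}$, which makes $(n,s)$ admissible.

Call $z$ \emph{easy} for $x$ if, from some state, the program prints at least $\ell$ bits within $W^{d-1}$ steps and the first $\ell$ of them equal $F_{s,z}(x)$. Fix $z$. Rotation only renames the input bits, so our lemmas apply to the rotated tree.

Fix a $(d-1)$-cube and a state, and condition on all the bits read in the next $W^{d-1}$ steps. If the run touched fewer than $k$ free leaves, then it missed the source of some control child of the root. That leaf is still uniform and independent of the others, so $F_{s,z}(x)$ is uniform. It matches the printed bits with probability at most $2^{-\ell}$. A union bound over states, together with Lemma~\ref{lem:safe}, gives
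\[
\Pr[\,z\text{ is easy for }x\,]\le(d-1)2^{-3s}+2^{s-\ell}\le d/n^3 .
\]
Thus no $z$ is easy, except on a fraction of inputs at most $d/n^2\le 1/n$.

If no $z$ is easy for $x$ and the program prints $F(x)$, then it spends more than $W^{d-1}$ steps on each block $F_{s,z}(x)$. The blocks are printed during disjoint time intervals. By \eqref{eq:params}, the total time exceeds
\[
\lfloor n/B^{13}\rfloor\,W^{d-1}\ge\frac{n^2}{2B^{22}},
\]
which is at least $n^2/\Delta(n,S)^c$ for a suitable constant $c$.
\end{proof}

\section{A Separation at Linear Time}

In this section the input consists of $n$ words of $\lceil4\log n\rceil$ bits. Word arithmetic has unit cost, and a branching program reads one word per step.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $h=\lfloor(n/2)^{1/3}\rfloor$. The input lists a modulus $p$, coefficients $c_{ij}$ for $1\le i<j\le h$, and a matrix with $h$ rows and $h^2$ columns. Remaining words are ignored. Let $y_i$ be the sum of row $i$. The problem is to decide whether $p$ divides
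\[
q(y)=\sum_{i<j}c_{ij}y_iy_j .
\]

\paragraph{The algorithm} Choose $\beta=O(\log n)$ so that $2q(y)<2^\beta$ on every input. Use $h$ dirty counters modulo $2^\beta$, with initial contents $\rho$. One scan of the matrix adds $y$ to the counters, or subtracts it, in time $O(n)$. Evaluating $q$ on the counters takes time $O(h^2)$. With two scans we can therefore compute, in $O(1)$ clean words,
\[
q(\rho)-2q(\rho+y)+q(\rho+2y)\equiv2q(y)\pmod{2^\beta}.
\]
This determines $q(y)$. Two more scans restore the counters.

\paragraph{The lower bound} We follow the method of \cite{BJS,BSSV}. Let $n$ be large. Fix a prime $p\in[n^3,2n^3]$ and $c_{ij}=(i+j)^{-1}\bmod p$, and let the $\nu=h^3$ matrix entries range over $\F_p$. The form $q$ is affine in $y_1$, with a coefficient that is nonzero with probability $1-1/p$. So at least a $1/(2p)$ fraction of these inputs is accepted.

Suppose a program with space $S\le n^{1/10}$ solves the problem in time $K\nu$, where $K=\lfloor(\log h)/10\rfloor$. Cut each run into $r=16K^2$ phases of $\lceil K\nu/r\rceil\le2K\nu/r$ steps. On a given input, at least $\nu/2$ entries are \emph{light}, meaning that they are read in at most $2K$ phases. The phases that read one light entry read at most $\nu/4$ entries in all. Hence there are at least $\nu^2/8$ ordered pairs of light entries with no phase in common.

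Color the phases red or blue at random. For each such pair, with probability at least $2^{-4K}$, the first entry is read only in red phases and the second only in blue phases. So under some coloring, the red-only entries and the blue-only entries each number at least $\nu\,2^{-4K-3}\ge2h^{5/2}$. Each kind then meets at least $2\sqrt h$ rows. Put $t=\lfloor\sqrt h\rfloor$. We can choose a set $I$ of $t$ red-only entries and a set $I'$ of $t$ blue-only entries, lying in $2t$ different rows.

Label each accepted input by its coloring, its sets $I$ and $I'$, and its states at the ends of the phases. There are at most $2^{(S+1)r}n^{2t}$ labels. By averaging, we can fix a label and the entries outside $I\cup I'$ so that the accepted inputs with that label form a set $\mathcal R\subseteq\F_p^I\times\F_p^{I'}$ of density at least
\[
\frac1{2p\cdot2^{(S+1)r}\,n^{2t}} .
\]

Let $U$ and $V$ be the two projections of $\mathcal R$. Given $(u,v)\in U\times V$, pick $(u,v')$ and $(u',v)$ in $\mathcal R$. The run on $(u,v)$ follows the run on $(u,v')$ in red phases and the run on $(u',v)$ in blue phases. So every point of $U\times V$ is accepted.

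On these inputs, $q=u^{\mathsf T}Cv+\alpha(u)+\gamma(v)$ for some functions $\alpha$ and $\gamma$. The matrix $C$ is a $t\times t$ Cauchy matrix, so it is invertible over $\F_p$. With $\zeta=e^{2\pi i/p}$, the $p^t\times p^t$ matrix $(\zeta^{u^{\mathsf T}Cv})_{u,v}$ has operator norm $p^{t/2}$. Therefore
\[
|U||V|=\Bigl|\sum_{u\in U,\,v\in V}\zeta^{u^{\mathsf T}Cv+\alpha(u)+\gamma(v)}\Bigr|\le\sqrt{p^t\,|U||V|}.
\]
It follows that $\mathcal R$ has density at most $p^{-t}\le n^{-3t}$. Comparing the two density bounds gives $n^t\le2p\cdot2^{(S+1)r}$. This is false for large $n$, because $t=\Theta(n^{1/6})$ and $(S+1)r=O(n^{1/10}\log^2n)$. The time must therefore exceed $K\nu=\Omega(n\log n)$.
\end{proof}

\end{document}
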